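\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tt}{\tilde{\mathsf{T}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
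\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\bf\Large Constructing models in regularity structures by a flow equation:\\
A quasilinear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tempelmayr proved that a quasilinear parabolic equation, driven by a noise with
a spectral gap, has exactly one centered model, which is characterized through
its Malliavin derivative. We give a short and self-contained proof of this
theorem, for all multi-indices, all dimensions and the whole range of exponents.

The spectral gap inequality is applied not to the model but to the effective
force of the flow equation approach. The stochastic estimates then reduce to one
induction with two bounds, which runs directly on the rough noise. No
mollification of the noise, reconstruction theorem or Cauchy estimate is needed.

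\smallskip\noindent\textbf{MSC 2020:} 60H17, 60L30, 60H07.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the model, in the sense of regularity structures
\cite{Hai14}, of the quasilinear equation
\begin{equation}\label{spde}
(\partial_0-\Delta)u=a(u)\Delta u+\xi\,.
\end{equation}
The stationary noise $\xi$ has regularity $\alpha-2$ with $\alpha\in(0,1)$,
so that $a(u)\Delta u$ has no classical meaning.

In \cite{OSSW25} the model of \eqref{spde} was indexed by multi-indices.
In \cite{LOTT24} it was constructed for mollified noise, and bounded uniformly
in the mollification by means of a spectral gap inequality. There, each
induction step consists of several rounds of algebraic, reconstruction,
integration and three-point arguments. They treat the model, its Malliavin
derivative, and the description of the latter as a modelled distribution.

In \cite{Tem25}, Tempelmayr gave a definition of the model that is meaningful
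for rough noise, and proved existence and uniqueness. His existence proof takes
all of \cite{LOTT24} as input, and repeats its rounds for differences in order
to remove the mollification. We prove the same theorem from scratch. Beyond
elementary analysis we use only the boundedness of the Hardy--Littlewood maximal
operator on $L^2$ and Kolmogorov's continuity criterion.

\subsection*{Main results}
\begin{itemize}
\item {\bf Existence.} All renormalization takes place in
Proposition~\ref{prop:force}, which involves neither base points nor the
structure group. The model is read off from it by power counting. The modelled
description of the Malliavin derivative is checked afterwards, and only in smooth
deterministic directions. Reflection invariance of the noise is not used.
\item {\bf Uniqueness.} We follow the outline of \cite{Tem25}, with a
lexicographic order. One step deduces that a distribution vanishes from the
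pointwise convergence of its mollifications. This needs an argument, which we
supply in Lemma~\ref{lem:vanish}.
\item {\bf Convergence.} The model is given by absolutely convergent integrals.
Its continuity in the noise, Theorem~\ref{thm2}, therefore follows from
dominated convergence.
\end{itemize}

We turn to related work. The method of \cite{LOTT24} was streamlined and extended
to trees in \cite{HS24,BH23}; see also \cite{BOT24,GT26} for multi-indices and
\cite{BM26} for an algebraic comparison. These proofs carry an expansion of the
Malliavin derivative through the induction and rely on a reconstruction argument
for it. A paracontrolled variant is given in \cite{BMo26}.

The effective force, its flow equation, and the integration of its relevant local
part from large scales are taken from Duch \cite{Duc21}, who builds on
\cite{Pol84,Kup16}. See \cite{CF24} for non-polynomial equations, and \cite{BM25}
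for the relation to BPHZ renormalization. In \cite{Duc21,CF24} the stochastic
estimates come from a hierarchy of flow equations for cumulants. We are not aware
of an earlier combination of the flow equation with a spectral gap inequality.

From \cite{LOTT24} we take the use of that inequality by duality against random
directions, the form of the integration formula, and the three-point argument.
Working at a single base point in Section~\ref{sec:mall} is close in spirit to
\cite{BH23}. The separate gains for mean and fluctuation in
Section~\ref{sec:force} recall the stochastic sewing lemma \cite{Le20}.

\begin{notation}
Points are $x=(x_0,\dots,x_d)\in\R^{1+d}$ with $d\ge1$. We set
$L=\partial_0-\Delta$, $D=d+2$, $|x|=\sqrt{|x_0|}+\sum_{i\ge1}|x_i|$, and
$|\n|=2n_0+\sum_{i\ge1}n_i$ for $\n\in\mathbb N_0^{1+d}$. Degrees of polynomials
are parabolic. For a Schwartz function $\zeta\in\Sch$ let
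\[
\zeta_x^r(y)=r^{-D}\zeta\big(\tfrac{y_0-x_0}{r^2},\tfrac{y_1-x_1}{r},\dots,
\tfrac{y_d-x_d}{r}\big)\,.
\]
Let $\psi_t$ be the kernel of $\exp(-t(-\partial_0^2+\Delta^2))$, and
$u_t=\psi_t*u$. Thus $u_t(y)=u((\psi_1)^r_y)$ for $t=r^4$.

Fix an even $\chi\in\Sch$ whose Fourier transform has compact support and equals
$1$ near the origin. We use the Fourier multipliers
\[
\chi_ru(z)=u(\chi_z^r)\,,\qquad K_r=-(r\partial_r\chi_r)L^{-1}\,,\qquad
G_r=\int_0^rK_s\,\frac{ds}{s}=(\id-\chi_r)L^{-1}\,.
\]
Then $K_ru(z)=r^2u(\mathcal K^r_z)$, where the Fourier transform of
$\mathcal K\in\Sch$ has compact support away from the origin. On polynomials,
$\chi_r=\id$ and $K_r=G_r=0$.

By $\|\cdot\|_p$ we denote the $L^p$ norm in probability. A random distribution
$u$, which may depend on $r$, is $O_x(r^\eta)$ if for every $p<\infty$ the norm
$\|u(\zeta_x^r)\|_p$ is at most $r^\eta$ times a Schwartz seminorm of $\zeta$.
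Such seminorms, and the constants in $\lesssim$, never depend on space-time points
or scales. Statements on power series are meant componentwise.
\end{notation}

\subsection{The centered model}

We recall the algebraic setting of \cite{Tem25}, dropping the stars on $\Gamma$
and $\T$. Consider formal power series $\pi=\sum_\beta\pi_\beta\z^\beta$ in
variables $\z_k$, $k\ge0$, and $\z_\n$, $\n\ne\0$. Put
\[
\ell(\beta)=\sum_k\beta(k)\,,\quad
[\beta]=\sum_kk\beta(k)-\sum_\n\beta(\n)\,,\quad
|\beta|=\alpha(1+[\beta])+\sum_\n|\n|\beta(\n)\,.
\]
The quantity $|\beta|-\alpha$ is additive and non-negative, and its set of values
is locally finite. As $\alpha$ will be irrational, $|\beta|\notin\Z$ if
$[\beta]\ge0$.

A multi-index is \emph{populated} if $[\beta]\ge0$, or if it is a unit vector
$e_\n$. Let $\T$ be the space of series supported on populated multi-indices, and
$\Tt$ the space of those supported on $[\beta]\ge0$. The projections onto the
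components with $[\beta]\ge0$ and with $|\beta|<2$ are $P$ and $Q$. We write
\[
a(v)=\sum_k\z_kv^k\,,\qquad \p_x=\sum_{\n\ne\0}\z_\n(\cdot-x)^\n\,,\qquad
S_v\z_k=\sum_{l\ge0}\tbinom{k+l}{k}v^l\z_{k+l}\,.
\]
We extend $S_v$ multiplicatively to series in the $\z_k$, so that
$(S_va)(u)=a(u+v)$. Further, $D^{(\0)}=\sum_k(k+1)\z_{k+1}\partial_{\z_k}$, and
$D^{(\n)}=\partial_{\z_\n}$ for $\n\ne\0$.

Let $\pi^{(\n)}\in\T$ be given for all $\n$, including $\0$, subject to
\begin{equation}\label{rest}
\pi^{(\n)}_\beta=0\quad\text{unless }|\n|<|\beta|\,,
\end{equation}
and let $\dd\pi^{(\n)}\in\Tt$ be given for $|\n|\le1$. They define an algebra
endomorphism $\Gamma$, by substitution, and a linear map $\dd\Gamma$:
\begin{equation}\label{Gamma}
\Gamma\z_k=S_{\pi^{(\0)}}\z_k\,,\qquad\Gamma\z_\n=\z_\n+\pi^{(\n)}\,,\qquad
\dd\Gamma=\sum_{|\n|\le1}\dd\pi^{(\n)}\,\Gamma D^{(\n)}\,.
\end{equation}
Their matrix entries are $\Gamma_\beta^\gamma=(\Gamma\z^\gamma)_\beta$ and
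$\dd\Gamma_\beta^\gamma=(\dd\Gamma\z^\gamma)_\beta$.

\begin{lemma}[Triangularity]\label{lem:alg}
For each $\beta$ only finitely many of these entries are non-zero. The entry
$\Gamma_\beta^\gamma$ is a finite linear combination of products
$\prod_i\pi^{(\n_i)}_{\beta_i}$ with
\begin{equation}\label{count}
\ell(\beta)-\ell(\gamma)=\sum_i\ell(\beta_i)\,,\quad
[\beta]-[\gamma]=\sum_i(1+[\beta_i])\,,\quad
|\beta|-|\gamma|=\sum_i(|\beta_i|-|\n_i|)\,.
\end{equation}
Consequently:
\begin{itemize}
\item[\rm i)] $(\Gamma-\id)_\beta^\gamma\neq0$ implies
$\ell(\gamma)\le\ell(\beta)$, $[\gamma]\le[\beta]$ and $|\gamma|<|\beta|$;
\item[\rm ii)] $\dd\Gamma_\beta^\gamma\ne0$ implies $\ell(\gamma)\le\ell(\beta)$
and $[\gamma]<[\beta]$;
\item[\rm iii)] if $\gamma=0$ or $\ell(\gamma)\ge1$, in particular if
$[\gamma]\ge0$, both entries involve only $\pi^{(\n)}_{\beta'}$ and
$\dd\pi^{(\n)}_{\beta'}$ with $\ell(\beta')<\ell(\beta)$.
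\end{itemize}
\end{lemma}

\begin{proof}
Multiply out $\Gamma\z^\gamma$. Each factor $\pi^{(\n)}_{\beta'}$ comes with a
replacement of $\z_\n$ by $\z^{\beta'}$, or, for $\n=\0$, of some $\z_k$ by
$\z_{k+1}\z^{\beta'}$. This gives \eqref{count}. Since $\beta'\le\beta$,
\eqref{rest} leaves finitely many pairs $(\n,\beta')$, and the last identity in
\eqref{count} bounds the number of factors. For $\dd\Gamma$, note that $D^{(\n)}$
preserves $\ell$ and raises $[\,\cdot\,]$ by one.
\end{proof}

\subsection{Seeking a shorter induction}

The following is only motivation. Split a solution of \eqref{spde} as
$u=\chi_ru+G_rLu$ and iterate. This expresses $Lu$ as a formal power series
$F_r[\chi_ru]$, the effective force. Since $Lu$ does not depend on $r$, one is
led to the flow equation
\begin{equation}\label{flow}
r\partial_rF_r[\phi]=\partial_\phi F_r[\phi]\,\big(K_rF_r[\phi]\big)\,.
\end{equation}
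A term with $N$ noises has size $r^{N\alpha-2}$, and in general cannot be
integrated from $r=0$. However, its Malliavin derivative at fixed $\phi$ gains a
factor $r^{D/2}$, and $N\alpha-2+D/2>0$ for $N\ge2$ under the assumption below.

To see this gain nothing has to be subtracted, because the noise enters the
nonlinear terms only through its high frequencies. The derivative of the model, by
contrast, also contains the response to low frequencies. That is what has to be
tracked by a modelled distribution in the earlier proofs.

\subsection{Assumption and main results}

Let $\Lambda=(-\partial_0^2+\Delta^2)^{1/4}$, $\sigma=\alpha-2+D/2$, and
$\|\zeta\|_*=\|\Lambda^{-\sigma}\zeta\|_{L^2}$. Note that $|\sigma|<D/2$.
A cylindrical functional $X=\bar X(\xi(\zeta_1),\dots,\xi(\zeta_n))$, with
$\bar X$ smooth and $\zeta_i\in\Sch$, has the derivative
$\frac{\partial X}{\partial\xi}=\sum_i\partial_i\bar X\,\zeta_i$. Set
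\[
\|X\|_{1,p}=\|X\|_p+\big\|\,\|\tfrac{\partial X}{\partial\xi}\|_*\big\|_p\,.
\]
The space $\HH$ is the completion under $\|\cdot\|_{1,2}$, and $C(\HH)$ consists
of the continuous $\HH$-valued functions of polynomial growth. The derivative in a
direction $h\in\Sch$ is $\delta X=(\frac{\partial X}{\partial\xi},h)$.

The following are the definition and the assumption of \cite{Tem25}.

\begin{definition}\label{def}
A family of random fields $(\Pi,\Gamma)$ is a \emph{model} for \eqref{spde} if
almost surely the following holds, with bounds for all $p<\infty$.
\begin{itemize}
\item[(M1)] $\Pi_x$ is $\T$-valued, $(\id-P)\Pi_x=\p_x$, and $L\Pi_{x0}=\xi$.
Moreover $\E\Pi_{x\beta}(y)$ depends only on $y-x$, and
$\|\Pi_{x\beta}(y)\|_p\lesssim|x-y|^{|\beta|}$.
\item[(M2)] $\Gamma_{xy}$ is given by \eqref{Gamma}, with
$\pi^{(\0)}_{xy}=\Pi_x(y)$ and some $\pi_{xy}^{(\n)}\in\T$ subject to
\eqref{rest}. For populated $\beta,\gamma$ we have
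$\|(\Gamma_{xy})_\beta^\gamma\|_p\lesssim|x-y|^{|\beta|-|\gamma|}$.
With $\Pi_x^-:=LP\Pi_x$,
\begin{align}
\Pi_x&=\Gamma_{xy}\Pi_y+\pi^{(\0)}_{xy}\,,\label{rec}\\
\Pi_x^-&=\Gamma_{xy}\Pi_y^-
+P\big(a(\Gamma_{xy}\p_y+\pi^{(\0)}_{xy})\,\Delta\Gamma_{xy}\p_y\big)\,.\label{rec-}
\end{align}
\item[(M3)] For $|\beta|<2$ we have $\Pi_{x\beta}\in C(\HH)$. For $h\in\Sch$ and
$x\ne y$ there are random $\dd\pi^{(\n)}_{xy}\in Q\Tt$, $|\n|=1$, with the following
property. Define $\dd\Gamma_{xy}$ by \eqref{Gamma} with
$\dd\pi^{(\0)}_{xy}=Q\delta\Pi_x(y)$, and put
$R=\delta\Pi_x-\delta\Pi_x(y)-\dd\Gamma_{xy}Q\Pi_y$. Then for $|\beta|<2$
\begin{gather}
\lim_{z\to y}|z-y|^{-1}\,\E|R_\beta(z)|=0\,,\label{d1}\\
\lim_{t\to0}\E\big|\big(\delta\Pi_x^--\dd\Gamma_{xy}Q\Pi_y^-
-a(\Pi_x(y))\Delta R-h\big)_{\beta\,t}(y)\big|=0\,.\label{d2}
\end{gather}
\end{itemize}
\end{definition}

\noindent We shall use \eqref{rec} in the equivalent form
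\begin{equation}\label{3pt}
\Pi_x-\Gamma_{xy}P\Pi_y-\p_y=\sum_\n\pi_{xy}^{(\n)}\,(\cdot-y)^\n\,.
\end{equation}

\begin{assumption}\label{ass}
The law $\E$ of the tempered distribution $\xi$ is centered, and invariant under
space-time shifts and spatial reflections. For some irrational
$\alpha\in(\max\{0,1-D/4\},1)$ and some $C$, all integrable cylindrical
functionals satisfy
\begin{equation}\label{sg}
\E(X-\E X)^2\le C\,\E\|\tfrac{\partial X}{\partial\xi}\|_*^2\,.
\end{equation}
The operator $\frac{\partial}{\partial\xi}$ is closable with respect to
$\E^{1/2}|\cdot|^2$ and $\E^{1/2}\|\cdot\|_*^2$.
\end{assumption}

\begin{theorem}[Existence and Uniqueness]\label{thm}
Under Assumption~\ref{ass} there is exactly one model for \eqref{spde}.
\end{theorem}

\noindent Uniqueness is proved in Section~\ref{sec:unique} and existence in
Section~\ref{sec:exist}. In Section~\ref{sec:conv} we deduce the following.

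\begin{theorem}[Convergence]\label{thm2}
Let the laws of $\xi_n$ and $\xi$ satisfy Assumption~\ref{ass} with the same
$\alpha$ and $C$, and let $\kappa>0$. If $\xi_n\to\xi$ in law, then the components
$Y_{xy}=\Pi_{x\beta}(y)$ and $Y_{xy}=(\Gamma_{xy})_\beta^\gamma$ of the models
converge jointly in law with respect to
\[
\sup_z\sup_{x\ne y\in B_1(z)}(1+|z|)^{-2\kappa}|x-y|^{\kappa-\eta}|Y_{xy}|\,,
\]
where $\eta=|\beta|$ and $\eta=|\beta|-|\gamma|$, respectively. If
$\xi_n(\zeta)\to\xi(\zeta)$ in probability for all $\zeta\in\Sch$, they converge
in every $L^p$, $p<\infty$.
\end{theorem}

\noindent The corresponding result of \cite{Tem25} also states that the limit
inherits Assumption~\ref{ass}. We have no argument for its closability, and
therefore assume it. This does not concern Theorem~\ref{thm}.

\section{Uniqueness of the model}\label{sec:unique}

\begin{lemma}[Liouville]\label{lem:liouville}
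Let the Fourier transform of $w$ be supported in the origin, as is the case if
$Lw$ is a polynomial. Then $w$ is a polynomial. If $w=O_x(r^\eta)$ at some scale
$r$, its coefficient of $(\cdot-x)^\n$ has norm $\lesssim r^{\eta-|\n|}$.
In particular $w=0$ if this holds for all $r>0$ and $\eta\notin\Z$.
\end{lemma}

\begin{proof}
The symbol of $L$ vanishes only at the origin. The coefficient equals
$\frac1{\n!}\partial^\n\chi_rw(x)$.
\end{proof}

\begin{lemma}[Pointwise vanishing]\label{lem:vanish}
Let $f$ be a deterministic tempered distribution and $\|\cdot\|$ a Schwartz
seminorm. Assume that for every $y$
\[
\lim_{t\to0}f_t(y)=0\qquad\text{and}\qquad
\sup_{r\le1}\sup_{\|\zeta\|\le1}r\,|f(\zeta_y^r)|<\infty\,.
\]
Then $f=0$.
\end{lemma}

\noindent The proof is in Appendix~\ref{app}. The first hypothesis alone is not
enough, as the derivative $\partial_1$ of a Dirac mass shows. At the corresponding
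place, \cite{Tem25} appeals to dominated convergence, but we could not extract a
majorant uniform in $t$ from Definition~\ref{def}. If one reads \eqref{d2} as
locally uniform in $y$, the lemma is not needed.

\begin{proposition}[Uniqueness]
Under Assumption~\ref{ass}, any two models coincide.
\end{proposition}

\begin{proof}
Take two models, the second marked by a tilde, and fix a choice of the
$\dd\pi^{(\n)}_{xy}$ for each. We show that $\Pi_{x\beta}$,
$\pi^{(\n)}_{xy\beta}$ and $\dd\pi^{(\n)}_{xy\beta}$ agree almost surely, for all
$x,y,\n,h$ and all populated $\beta$. We use induction on the triple
$(\ell(\beta),[\beta],|\beta|)$ in the lexicographic order, which is a well-order.
For $\beta=e_\n$ the claim follows from (M1) and \eqref{3pt}.

Let $[\beta]\ge0$. By Lemma~\ref{lem:alg}, the entries
$(\Gamma_{xy}-\id)_\beta^\gamma$ and $(\dd\Gamma_{xy})_\beta^\gamma$ with
$[\gamma]\ge0$ agree, and they vanish unless $\gamma$ precedes $\beta$. Put
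$U_x=\Pi_{x\beta}-\tilde\Pi_{x\beta}$ and $Z=LU_x$.

{\bf Step 1.} $Z$ does not depend on $x$. Indeed, \eqref{rec-} expresses
$(\Pi_x^--\Pi_y^-)_\beta$ through $((\Gamma_{xy}-\id)\Pi^-_y)_\beta$ and a term that
carries a factor $\z_k$, and hence involves only smaller values of $\ell$. Both
agree for the two models. Choosing $x=y$, we get from (M1)
\begin{equation}\label{Z}
\|Z_t(y)\|_p\lesssim t^{(|\beta|-2)/4}\,.
\end{equation}
If $|\beta|>2$, letting $t\to0$ gives $Z=0$.

{\bf Step 2.} $Z=0$ also if $|\beta|<2$. Fix $h$ and a bounded random variable $X$,
and put $f=\E[X\delta Z]$. As in Step~1, all terms of \eqref{d2} other than
$\delta\Pi^-_{x\beta}$ agree. Since we may choose $x\neq y$, it follows that
$f_t(y)\to0$ for every $y$. Subtracting the two versions of \eqref{d1} gives, for
$x\ne y$,
\begin{equation}\label{U}
\E\Big|\delta U_x(z)-\delta U_x(y)-\sum_{|\n|=1}
(\dd\pi^{(\n)}_{xy}-\dd\tilde\pi^{(\n)}_{xy})_\beta\,(z-y)^\n\Big|=o(|z-y|)\,.
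\end{equation}
So the coefficients in the sum are integrable, and
$\E|\delta U_x(z)-\delta U_x(y)|\le C_y|z-y|$ for $z$ near $y$. Now
$f=L\,\E[X(\delta U_x-\delta U_x(y))]$, the function $\delta U_x$ grows
polynomially, and two base points $x$ suffice to treat all $y$. Hence
Lemma~\ref{lem:vanish} applies, and $f=0$.

Let $X$ be arbitrary, and let $h$ run through a countable set that is dense for
the norm dual to $\|\cdot\|_*$. We obtain
$\frac{\partial}{\partial\xi}Z_t(y)=0$. By \eqref{sg}, $Z_t(y)=\E Z_t(y)$, which by
(M1) and Step~1 does not depend on $y$. Thus $Z$ is a constant, and it vanishes by
\eqref{Z} with $t\to\infty$.

{\bf Step 3.} We have $LU_x=0$ and $U_x=O_x(r^{|\beta|})$, so $U_x=0$ by
Lemma~\ref{lem:liouville}. Then the $\pi^{(\n)}_{xy\beta}$ agree by \eqref{3pt}, and
the $\dd\pi^{(\n)}_{xy\beta}$ agree by \eqref{U}.
\end{proof}

\section{Existence of a model}\label{sec:exist}

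\subsection{Multilinear forms at a given scale}

Let $\DD\subset\HH$ consist of the random variables that are limits of cylindrical
functionals in each norm $\|\cdot\|_{1,p}$. It suffices to let $p\geq2$ run through
the powers of two. By closability and H\"older's inequality, $\DD$ is a complete
algebra on which Leibniz' rule holds. For $X\in\DD$,
\begin{equation}\label{sgp}
\|X-\E X\|_p\lesssim\big\|\,\|\tfrac{\partial X}{\partial\xi}\|_*\big\|_p\,.
\end{equation}
Indeed, for centered cylindrical $X$, \eqref{sg} applied to $X^k$ gives
$\E X^{2k}\le(\E X^k)^2+Ck^2\,\E X^{2k-2}\|\frac{\partial X}{\partial\xi}\|_*^2$.
Young's inequality and induction yield \eqref{sgp}. For $X=\xi(\zeta)$ the same
inequality first shows that all moments are finite. Hence, by scaling,
\begin{equation}\label{xi}
\|\xi(\zeta_x^r)\|_{1,p}\lesssim r^{\alpha-2}\|\zeta\|_*\,.
\end{equation}

For $q\in(1,\infty)$ and a random direction $f\in L^q(\Omega;L^2)$ put
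\[
\delta_fX=\int f\,\Lambda^{-\sigma}\frac{\partial X}{\partial\xi}\,,\qquad
\rho_0(y)=\|f(y)\|_q\,,\qquad\rho_{j+1}=\mathcal M\rho_j\,,
\]
where $\mathcal M$ is the parabolic Hardy--Littlewood maximal operator. The weights
$\rho_j$ increase with $j$, almost everywhere. They enter in two ways:
\begin{itemize}
\item If $q\le2$, then $\|\rho_j\|_{L^2}\lesssim\|f\|_{L^q(\Omega;L^2)}$, by the
maximal theorem and Minkowski's inequality.
\item If $f=\Lambda^\sigma h$ with $h\in\Sch$, then $\delta_f=\delta$, and
$\rho_j\le\|f\|_{L^\infty}<\infty$ for every $q$.
\end{itemize}
Since $\Lambda^{-\sigma}\mathcal K\in\Sch$ and $2+\sigma=\alpha+D/2$, we have
\begin{equation}\label{Kxi}
\|K_r\xi(z)\|_{1,p}\lesssim r^\alpha\,,\qquad
\|\delta_fK_r\xi(z)\|_q\lesssim r^{\alpha+D/2}\rho_1(z)\,.
\end{equation}
By integration in the scale, the same bounds hold for $G_r\xi(z)$.

Smooth deterministic functions are measured by the Peetre-type maximal function
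\[
M_r\phi(y)=M_r^{j,\lambda}\phi(y)=\max_{|\n|\le j}\,\sup_z\,
r^{|\n|}|\partial^\n\phi(z)|\,(1+|z-y|/r)^{-\lambda}\,.
\]
It increases with $r$ and $j$, and decreases with $\lambda$. Directly from the
definition, for $\zeta\in\Sch$,
\begin{gather}
M_r\phi(y)\le(1+|y-z|/r)^\lambda M_r\phi(z)\,,\qquad
M_r\zeta_z^r(y)\lesssim r^{-D}(1+|y-z|/r)^{-\lambda}\,,\label{M1}\\
\begin{gathered}
M_r^{j,\lambda+\lambda'}(\phi\phi')\lesssim
M_r^{j,\lambda}\phi\;M_r^{j,\lambda'}\phi'\,,\\
M_r^{j,\lambda}\Delta\phi\lesssim r^{-2}M_r^{j+2,\lambda}\phi\,,\qquad
M_rG_r\phi\lesssim r^2M_r\phi\,.
\end{gathered}\label{M2}
\end{gather}
The last bound also holds for the transpose of $G_r$.

We consider $\DD$-valued multilinear forms $\Phi_r(\phi_0,\dots,\phi_m)$, where
$\phi_0\in\Sch$ and the other arguments are smooth with polynomially bounded
derivatives. Put $W_r=\prod_{i=0}^mM_r^{j,\lambda}\phi_i$.

\begin{definition}
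The family $(\Phi_r)_{r>0}$ has \emph{order} $\eta$ if there is $j$ such that, for
all $\lambda$, $p$, $1\le q'<q<\infty$ and $f$,
\begin{equation}\label{order}
\|\Phi_r(\phi_0,\dots,\phi_m)\|_{1,p}\lesssim r^\eta\int W_r\,,\qquad
\|\delta_f\Phi_r(\phi_0,\dots,\phi_m)\|_{q'}\lesssim r^{\eta+D/2}\int\rho_jW_r\,.
\end{equation}
\end{definition}

\begin{lemma}[Localization]\label{lem:local}
If on the left-hand sides of \eqref{order} one argument $\phi_i$ is replaced by
$\zeta_z^r\phi_i$, then the two integrals may be replaced by $W_r(z)$ and
$\rho_{j+1}(z)W_r(z)$, up to a Schwartz seminorm of $\zeta$.
\end{lemma}

\begin{proof}
Use \eqref{order} with $(m+2)\lambda+D+1$ in place of $\lambda$. By \eqref{M1} and
\eqref{M2}, the product of maximal functions at $y$ is
$\lesssim r^{-D}(1+|y-z|/r)^{-D-1}W_r(z)$.
\end{proof}

We also insert random arguments $\phi$ that have compact Fourier support and
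polynomially growing norms. For $\tilde g\in\Sch$ with Fourier transform $1$ near
that support, we set
\begin{equation}\label{random}
\Phi_r(\phi_0,\dots,\phi,\dots)
=\int\phi(z)\,\Phi_r(\phi_0,\dots,\tilde g(\cdot-z),\dots)\,dz\,,
\end{equation}
and likewise in several slots. The integral converges by \eqref{order} and
\eqref{M1}. It is consistent for deterministic $\phi$, and linear over random
constants. It does not depend on $\tilde g$, since two choices give the same value
as their convolution. We fix $g\in\Sch$ with Fourier transform $1$ near the Fourier
support of $\chi$. For $\phi=\chi_ru$ and $\phi=K_ru$ we may then take
$\tilde g(\cdot-z)=g^r_z$.

\subsection{The effective force}\label{sec:force}

We look for a distribution-valued power series
\[
F_r[\phi]=\sum_\mu\sum_{m=0}^{1+[\mu]}\z^\mu F_r^{\mu,m}(\,\cdot\,,\phi,\dots,\phi)\,,
\]
where $\mu$ runs through the multi-indices over $k\ge0$ only, and $F_r^{\mu,m}$ is
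symmetric in its last $m$ arguments. We call $N=1+[\mu]-m$ the number of noises, and
write $F^{(N)}_r$ for the sum of the terms with given $N$.

\begin{proposition}[Effective force]\label{prop:force}
There is such a series, continuously differentiable in $r$, that solves \eqref{flow}
and has the following properties.
\begin{itemize}
\item[\rm i)] $F_r^{0,0}=\xi$ and $F_r^{0,1}=0$. For $\mu\ne0$, $F_r^{\mu,m}$ has
order $N\alpha-2$.
\item[\rm ii)] $F_r$ is covariant under space-time shifts, and
$F_r[\phi+v]=S_vF_r[\phi]$ for $v\in\R$.
\item[\rm iii)] $F^{(0)}_r[\phi]=a(u)\Delta u$ with $u=\phi+G_rF^{(0)}_r[\phi]$, and
$F_r^{(1)}[\phi]=\xi+\partial_\phi F_r^{(0)}[\phi]\,(G_r\xi)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1} (At most one noise){\bf.} We take iii) as the definition. The first
equation determines $F_r^{(0)}$ by induction on $\ell(\mu)$. Each of its terms is
built from products, $\ell(\mu)$ Laplacians and $\ell(\mu)-1$ operators $G_r$.
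Transposing the operators that act on $\phi_m$, we get from \eqref{M2}
\[
F_r^{\mu,m}(\phi_0,\dots,\phi_m)=\int\phi_m\Psi\,,\qquad\Psi\in\Sch\,,\qquad
|\Psi|\lesssim r^{-2}\prod_{i<m}M_r\phi_i\,.
\]
This gives i) for $N=0$. It also gives a meaning to $\phi_m=G_r\xi$, and
\eqref{Kxi} for $G_r\xi$ yields i) for $N=1$. Property ii) follows from
$S_va=a(\cdot+v)$.

Let $\mathcal L$ be the linearization of $a(u)\Delta u$ at $u$. Both sides of
\eqref{flow} for $F_r^{(0)}$ solve $Y=\mathcal L(K_rF_r^{(0)}+G_rY)$. This equation
has only one solution, by induction on $\ell(\mu)$, so \eqref{flow} holds for $N=0$.
For $N=1$ it follows from
\begin{align*}
r\partial_rF^{(1)}_r
&=\partial_\phi\big(\partial_\phi F^{(0)}_r(K_rF^{(0)}_r)\big)(G_r\xi)
+\partial_\phi F^{(0)}_r(K_r\xi)\\
&=\partial_\phi F^{(1)}_r(K_rF^{(0)}_r)+\partial_\phi F^{(0)}_r(K_rF^{(1)}_r)\,.
\end{align*}

{\bf Step 2} (The right-hand side){\bf.} For $N\ge2$ we use induction on
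$\ell(\mu)+N$. Put $\eta=N\alpha-2$. By Assumption~\ref{ass},
\[
\eta>-2\,,\qquad\eta\notin\Z\,,\qquad\eta+D/2>0\,.
\]
The $(\mu,m)$-component $B_r$ of the right-hand side of \eqref{flow} is the
symmetrization of a finite linear combination of terms
\[
\int F_r^{\mu',m'+1}(\phi_0,\dots,\phi_{m'},g_z^r)\;
r^2F_r^{\mu'',m-m'}(\mathcal K_z^r,\phi_{m'+1},\dots,\phi_m)\,dz\,.
\]
Here $\mu'+\mu''=\mu$, $\mu'\ne0$, and the numbers of noises add up to $N$. Every
non-zero form has $\ell+N\ge1$, so both factors are already constructed.

Estimate both factors at $z$ by Lemma~\ref{lem:local}, or the second one by
\eqref{Kxi} if $\mu''=0$. Leibniz' rule and H\"older's inequality show that $B_r$ has
order $\eta$. It is continuous in $r$ by dominated convergence. We may take $j\ge3$.

{\bf Step 3} (Fluctuation){\bf.} Let $s\le r$. Since $W_s\le W_r$,
\begin{equation}\label{dB}
\|\delta_fB_s\|_{q'}\lesssim s^{\eta+D/2}\int\rho_jW_r\,.
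\end{equation}
Take $q'=1$ and $q=p/(p-1)\le2$. By Cauchy--Schwarz,
\[
|\E\,\delta_fB_s|\lesssim s^{\eta+D/2}\|f\|_{L^q(\Omega;L^2)}\|W_r\|_{L^2}\,.
\]
By \eqref{M1} we have $\sup W_r\lesssim r^{-D}\int W_r$, and so
$\|W_r\|_{L^2}\lesssim r^{-D/2}\int W_r$. Duality in $f$ and \eqref{sgp} give
\begin{equation}\label{fluct}
\|B_s-\E B_s\|_{1,p}\lesssim s^\eta(s/r)^{D/2}\int W_r\qquad(s\le r)\,.
\end{equation}

{\bf Step 4} (Expectation){\bf.} Let $\nu\in\{0,1,2\}$ be the least non-negative
integer with $\eta+\nu>0$. For $\vec\n=(\n_0,\dots,\n_m)$ and
$|\vec\n|=\sum_i|\n_i|$ define
\[
c_s^{\vec\n}=\E B_s\big(\chi_0^s\,(\cdot)^{\n_0},(\cdot)^{\n_1},\dots,(\cdot)^{\n_m}\big)\,,
\qquad
B_s^\loc=\sum_{|\vec\n|<\nu}c_s^{\vec\n}\int\prod_{i=0}^m\partial^{\n_i}\phi_i\,.
\]
Lemma~\ref{lem:local} gives $|c_s^{\vec\n}|\lesssim s^{\eta+|\vec\n|}$, and hence
\begin{equation}\label{loc}
|B_s^\loc|\lesssim\sum_{|\vec\n|<\nu}s^\eta(s/r)^{|\vec\n|}\int W_r\,.
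\end{equation}
We claim that
\begin{equation}\label{mean}
|\E B_s-B_s^\loc|\lesssim s^\eta(s/r)^\nu\int W_r\qquad(s\le r)\,.
\end{equation}
To see this, write $\E B_s=\int\E B_s(\chi_z^s\phi_0,\phi_1,\dots,\phi_m)\,dz$.
Split each $\phi_i$ into $\phi_i(z)$, its spatial Taylor term of degree one at $z$,
and the remainder. By Taylor's formula, the values of $M_s^{j,\lambda+2}$ at $z$ of
these three pieces are bounded by $1$, $s/r$ and $(s/r)^2$ times
$M_r^{j,\lambda}\phi_i(z)$.

Now multiply out. As $\E B_s$ is shift invariant, the terms with fewer than $\nu$
factors $s/r$ add up to $B_s^\loc$. The others are
$\lesssim s^\eta(s/r)^\nu W_r(z)$ by Lemma~\ref{lem:local}. This proves \eqref{mean}.

{\bf Step 5} (Conclusion){\bf.} Define
\begin{equation}\label{defF}
F_r^{\mu,m}=\int_0^r(B_s-B_s^\loc)\,\frac{ds}s-\int_r^\infty B_s^\loc\,\frac{ds}s\,.
\end{equation}
The powers of $s$ in \eqref{fluct} and \eqref{mean} are positive, and those in
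\eqref{loc} are negative. So both integrals converge in $\DD$, and the first bound in
\eqref{order} holds. The second follows from \eqref{dB}, because $B_s^\loc$ is
deterministic. Clearly $r\partial_rF_r^{\mu,m}=B_r$, and shift covariance is
preserved.

We carry the identity $F_r[\phi+v]=S_vF_r[\phi]$ through the induction, separately
for the sum of all terms with given $\ell(\mu)$ and $N$. It passes to $B_s$ because
$S_v$ is multiplicative. It passes to $B_s^\loc$ because $\nu$ depends only on $N$,
and the map $B_s\mapsto B_s^\loc$ commutes with inserting the constant $1$ into one of
the last $m$ slots. Hence it holds for \eqref{defF}.
\end{proof}

By multilinearity and \eqref{random}, \eqref{flow} and ii) remain true if $\phi$ and
$v$ are power series with random coefficients, those of $\phi$ having compact Fourier
support. The $\beta$-component of $F_r[\phi]$ is then a finite sum over
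$\beta=\mu+\beta_1+\dots+\beta_m$, and in each term
\begin{equation}\label{hom}
|\beta|=N\alpha+\sum_i|\beta_i|\,,\qquad 1+[\beta]=N+\sum_i(1+[\beta_i])\,,\qquad
\ell(\beta_i)<\ell(\beta)\,.
\end{equation}

\subsection{From the effective force to the model}

The next two lemmas, like Lemma~\ref{lem:liouville}, hold whether $O_x$ refers to the
norms $\|\cdot\|_p$ or $\|\cdot\|_{1,p}$. Both use that $u=O_x(r^\eta)$ implies, for
some $C$,
\begin{equation}\label{growth}
\|\partial^\n\chi_ru(z)\|+r^{-2}\|\partial^\n K_ru(z)\|
\lesssim r^{\eta-|\n|}(1+|z-x|/r)^C\,.
\end{equation}

\begin{lemma}[Power counting]\label{lem:power}
If $u_i=O_x(r^{\eta_i})$ at a scale $r$, then at this scale
\[
F_r^{\mu,m}(\,\cdot\,,\chi_ru_1,\dots,\chi_ru_m)=O_x(r^{N\alpha-2+\sum\eta_i})\,.
\]
For $\mu\ne0$ and $h\in\Sch$, the same holds in the norms $\|\cdot\|_p$ for
$\delta F_r^{\mu,m}$, with an additional factor $r^{D/2}$.
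\end{lemma}

\begin{proof}
For $\mu=0$ this is \eqref{xi}. Otherwise Lemma~\ref{lem:local} and \eqref{M1} give
\[
\|F_r^{\mu,m}(\zeta_x^r,g_{z_1}^r,\dots,g^r_{z_m})\|_{1,p}
\lesssim r^{N\alpha-2}\prod_ir^{-D}(1+|z_i-x|/r)^{-\lambda}
\]
for every $\lambda$. The corresponding bound holds for $\delta F_r^{\mu,m}$, since
$\rho_{j+1}$ is bounded. Insert this and \eqref{growth} into \eqref{random}.
\end{proof}

\begin{lemma}[Integration]\label{lem:int}
Let $\eta>0$ and $\eta\notin\Z$.
\begin{itemize}
\item[\rm i)] If $f=O_x(r^{\eta-2})$ for all $r$, there is a unique $u=O_x(r^\eta)$
with $Lu=f$.
\item[\rm ii)] Let $f=O_x(r^{\eta-2})$ for $r\le1$, let $w=O_x(1)$ at $r=1$, and let
$Lw-f$ be a polynomial. Then $w$ differs from a polynomial in $\cdot-x$, of degree
$<\eta$ and with coefficients of norm $\lesssim1$, by $O_x(r^\eta)$ for $r\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_x$ take the Taylor polynomial of degree $<\eta$ at $x$. For i) put
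\[
u=\int_0^\infty(\id-T_x)K_sf\,\frac{ds}s\,,
\]
and test with $\zeta_x^r$. For $s\ge r$, Taylor's formula and \eqref{growth} bound the
integrand by $s^\eta(r/s)^{\lceil\eta\rceil}$. For $s\le r$, the polynomial
contributes $s^\eta(r/s)^{\lfloor\eta\rfloor}$ by \eqref{growth}. The term $K_sf$
contributes $s^2r^{\eta-2}$, as we see by moving $K_s$ onto the test function. Hence
$u=O_x(r^\eta)$.

The Fourier transform of $Lu-f=O_x(r^{\eta-2})$ is supported in the origin, so
Lemma~\ref{lem:liouville} gives $Lu=f$. It also gives uniqueness.

For ii) write $w=\chi_1w+\int_0^1K_sf\frac{ds}s$, apply $\id-T_x$ to $\chi_1w$ and to
each $K_sf$, and use the same bounds.
\end{proof}

\begin{proposition}\label{prop:model}
There is $(\Pi,\Gamma)$ satisfying {\rm(M1)} and {\rm(M2)}, with
$\Pi_{x\beta}\in C(\HH)$ and $\pi^{(\n)}_{xy\beta}\in\DD$ for all $\beta$. It satisfies
$\Pi_{x\beta}=O_x(r^{|\beta|})$ in the norms $\|\cdot\|_{1,p}$, and for all $r>0$
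\begin{equation}\label{eq}
\hat\Pi^-_x:=\Pi_x^-+a(\p_x)\Delta\p_x=F_r[\chi_r\Pi_x]\,.
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 all norms are $\|\cdot\|_{1,p}$.

{\bf Step 1} (Construction of $\Pi_x$){\bf.} For $[\beta]<0$ set
$\Pi_{x\beta}=(\p_x)_\beta$. We construct the other components, and prove \eqref{eq},
by induction on $\ell(\beta)$.

By \eqref{hom}, $(F_r[\chi_r\Pi_x])_\beta$ is already defined. From \eqref{flow} and
$r\partial_r\chi_r=-K_rL$ we get
\[
r\partial_r\big(F_r[\chi_r\Pi_x]\big)
=\partial_\phi F_r[\chi_r\Pi_x]\,\big(K_r(F_r[\chi_r\Pi_x]-L\Pi_x)\big)\,.
\]
The $\beta$-component of the right-hand side involves only components of
$F_r[\chi_r\Pi_x]-L\Pi_x$ with smaller $\ell$. These are polynomials, which $K_r$
annihilates. So $(F_r[\chi_r\Pi_x])_\beta$ does not depend on $r$. By
Lemma~\ref{lem:power} and \eqref{hom} it is $O_x(r^{|\beta|-2})$.

If $[\beta]\ge0$, we take it as the right-hand side in Lemma~\ref{lem:int}~i), and call
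the solution $\Pi_{x\beta}$. If $[\beta]<0$, then by \eqref{hom} only terms with $N=0$
and $[\beta_i]=-1$ contribute. As $G_r$ annihilates polynomials, they add up to
$(a(\p_x)\Delta\p_x)_\beta$. The series $a(\p_x)\Delta\p_x$ has only components with
$[\beta]=-1$, so \eqref{eq} holds in both cases.

In particular $L\Pi_{x0}=\xi$. The construction is covariant under shifts, so the
expectation of $\Pi$ is shift invariant.

{\bf Step 2} (Construction of $\Gamma_{xy}$){\bf.} For $x=y$ take
$\pi^{(\n)}_{xy}=0$. For $x\ne y$ we construct $\pi^{(\n)}_{xy\beta}$ by induction on
$\ell(\beta)$, such that \eqref{rest} and \eqref{3pt} hold and
\begin{equation}\label{pi}
\|\pi^{(\n)}_{xy\beta}\|_{1,p}\lesssim|x-y|^{|\beta|-|\n|}\,.
\end{equation}
By \eqref{count}, this bound implies
$\|(\Gamma_{xy})_\beta^\gamma\|_{1,p}\lesssim|x-y|^{|\beta|-|\gamma|}$.

If $[\beta]<0$, the left-hand side of \eqref{3pt} is $(\p_x-\p_y)_\beta$, and the
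binomial formula gives the claim. Let $[\beta]\ge0$. By Lemma~\ref{lem:alg}~iii),
$w=(\Pi_x-\Gamma_{xy}P\Pi_y)_\beta$ is already defined. With $v=\pi^{(\0)}_{xy}$,
Proposition~\ref{prop:force}~ii) gives in the $\beta$-component
\begin{equation}\label{cov}
\Gamma_{xy}\hat\Pi_y^-=(S_vF_r)[\chi_r\Gamma_{xy}\Pi_y]
=F_r[\chi_r(\Gamma_{xy}\Pi_y+v)]=\hat\Pi_x^-\,.
\end{equation}
The last equality uses \eqref{rec} only for smaller $\ell$. Since
$\Gamma_{xy}(a(\p_y)\Delta\p_y)=a(\Gamma_{xy}\p_y+v)\Delta\Gamma_{xy}\p_y$, this is the
$\beta$-component of \eqref{rec-}. In particular $Lw$ is a polynomial.

Moreover $w=O_y(r^{|\beta|})$ for $r\ge|x-y|$. By Lemma~\ref{lem:liouville}, $w$ is a
polynomial, and we define $\pi^{(\n)}_{xy\beta}$ as its coefficient of $(\cdot-y)^\n$.
The choices $r=|x-y|$ and $r\to\infty$ in that lemma give \eqref{pi} and \eqref{rest}.

For $[\beta]<0$ both sides of \eqref{rec-} vanish. Having \eqref{rec}, we get
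\eqref{cov} in all components.

{\bf Step 3} (Point values){\bf.} By \eqref{rec},
$\chi_r\Pi_x(y)-\pi^{(\0)}_{xy}=\Gamma_{xy}\chi_r\Pi_y(y)$. The $\beta$-component of
this has norm $\lesssim\sum_\gamma|x-y|^{|\beta|-|\gamma|}r^{|\gamma|}$, where
$\alpha\le|\gamma|\le|\beta|$. This tends to $0$ as $r\to0$, locally uniformly in $y$.
Thus $\Pi_{x\beta}$ is the continuous $\DD$-valued function
$y\mapsto\pi^{(\0)}_{xy\beta}$. By \eqref{pi} it obeys the bound in (M1) and belongs to
$C(\HH)$.

{\bf Step 4} (Null sets){\bf.} Let $Y_{xy}$ be $\pi^{(\n)}_{xy\beta}$ or
$(\Gamma_{xy})_\beta^\gamma$, and let $\eta$ be $|\beta|-|\n|$ or $|\beta|-|\gamma|$,
respectively. There is $\epsilon>0$ such that, for four points at mutual distance at
most $r$,
\begin{equation}\label{holder}
\|Y_{xy}-Y_{x'y'}\|_p\lesssim(|x-x'|+|y-y'|)^\epsilon\,r^{\eta-\epsilon}\,.
\end{equation}
For $\n=\0$ this follows from Lemma~\ref{lem:alg}~i) and
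\[
\Pi_x(y)-\Pi_{x'}(y')
=(\Gamma_{xx'}-\id)\Pi_{x'}(y)+\Pi_x(x')+\Gamma_{x'y'}\Pi_{y'}(y)\,.
\]
The other cases follow by induction on $\ell(\beta)$ from \eqref{count} and
\eqref{3pt}, since the coefficients of the polynomial in \eqref{3pt} are linear
combinations of its values at finitely many points at distance $\lesssim r$ from $y$.

By Kolmogorov's criterion we may choose versions that are continuous in $(x,y)$. The
identities in (M1) and (M2) then hold for all points outside a single null set.
\end{proof}

\subsection{The Malliavin derivative}\label{sec:mall}

It remains to verify (M3). Fix $h\in\Sch$, and use $\alpha>1-D/4$ to fix $\theta$ with
\[
1<2-\alpha<\theta<\min\{2,\alpha+D/2\}\,.
\]
From now on $O_y$ refers to the norms $\|\cdot\|_p$ and to scales $r\le1$.

\begin{lemma}[Modelledness]\label{lem:tangent}
There are random $b_y^{(\n)}\in\Tt$, $|\n|=1$, with components bounded in every $L^p$
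uniformly in $y$, such that the following holds. With
$A_y=\sum_{|\n|=1}b_y^{(\n)}D^{(\n)}$, $V_y=(\delta-A_y)\Pi_y$ and
$V_y^-=(\delta-A_y)\hat\Pi_y^-$,
\begin{equation}\label{V}
V_y=O_y(r^\theta)\,,\qquad V_y^--\z_0\Delta V_y-h=O_y(r^{\theta+\alpha-2})\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $A_y$ is a derivation that annihilates the $\z_k$, \eqref{eq} gives
\begin{equation}\label{lin}
V_y^-=(\delta F_r)[\chi_r\Pi_y]+\partial_\phi F_r[\chi_r\Pi_y]\,(\chi_rV_y)\,.
\end{equation}
We construct $b^{(\n)}_{y\beta}$, and prove the first claim, by induction on
$\ell(\beta)$. The $\beta$-components of \eqref{lin} and of $A_yP\Pi_y$ involve only
$b_y$ and $V_y$ at smaller $\ell$.

In \eqref{lin}, the term with $\mu=0$ is $h=O_y(1)$. The other terms have the following
orders, by Lemma~\ref{lem:power} and $|\beta_i|\ge\alpha$:
\begin{equation}\label{exp}
\begin{aligned}
&O_y(r^{(N+m)\alpha-2+D/2})&&\text{in the first summand, where }N\ge1\,,\\
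&O_y(r^{(N+m-1)\alpha-2+\theta})&&\text{in the second summand, where }m\ge1\,.
\end{aligned}
\end{equation}
Hence $V^-_{y\beta}=O_y(r^{\theta-2})$.

Let $w=(\delta\Pi_y-A_yP\Pi_y)_\beta$. Then $w=O_y(r^\alpha)$, and $Lw-V^-_{y\beta}$ is
a polynomial. Lemma~\ref{lem:int}~ii) provides a polynomial of degree at most one that
approximates $w$ to order $\theta$. Its constant term vanishes because
$w=O_y(r^\alpha)$. We call its other coefficients $b^{(\n)}_{y\beta}$; they vanish for
$[\beta]<0$, where $w=0$. Then
\[
V_{y\beta}=w-\sum_{|\n|=1}b^{(\n)}_{y\beta}(\cdot-y)^\n=O_y(r^\theta)\,.
\]

We turn to the second claim. By \eqref{exp}, all terms of \eqref{lin} with $N+m\ge2$ are
$O_y(r^{\theta+\alpha-2})$. The remaining ones have $[\mu]=0$, so that $\z^\mu$ is a
power of $\z_0$. By Proposition~\ref{prop:force}~iii), the corresponding part of
$F_r[\phi]$ is $(\id-\z_0\Delta G_r)^{-1}(\xi+\z_0\Delta\phi)$. As $\Delta G_r$
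preserves bounds at scale $r$, we obtain
\[
(\id-\z_0\Delta G_r)V_y^-=h+\z_0\Delta\chi_rV_y+O_y(r^{\theta+\alpha-2})\,.
\]
Finally $G_rV_y^-=G_rLV_y=V_y-\chi_rV_y$, which gives \eqref{V}.
\end{proof}

To change the base point, let $A$ be either $A_x$ or $0$, and put
$\dot\Gamma=\delta\Gamma_{xy}-A\Gamma_{xy}+\Gamma_{xy}A_y$. Applying $\delta-A$ to
\eqref{rec} gives
\begin{equation}\label{transport}
(\delta-A)\Pi_x=\Gamma_{xy}V_y+\dot\Gamma\Pi_y+\dot\pi^{(\0)}\,,\qquad
\dot\Gamma=\sum_\n\dot\pi^{(\n)}\,\Gamma_{xy}D^{(\n)}\,,
\end{equation}
where $\dot\pi^{(\0)}=(\delta-A)\Pi_x(y)$, and $\dot\pi^{(\n)}=\dot\Gamma\z_\n$ for
$\n\ne\0$. The second identity holds because both sides obey the rule
$\dot\Gamma(\pi\pi')=(\dot\Gamma\pi)(\Gamma_{xy}\pi')+(\Gamma_{xy}\pi)(\dot\Gamma\pi')$
and agree on the variables; on $\z_k$ this is
$\frac{d}{dv}S_v\z_k=S_vD^{(\0)}\z_k$. By \eqref{rest} the sum over $\n$ is finite in
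each component.

\begin{lemma}[Three-point argument]\label{lem:3pt}
For $|x-y|\le1$ we have $\|V_{x\beta}(y)\|_p\lesssim|x-y|^\theta$.
\end{lemma}

\begin{proof}
For $A=A_x$, \eqref{transport} reads
\[
\sum_\n\dot\pi^{(\n)}(\cdot-y)^\n
=V_x-\Gamma_{xy}V_y-\sum_\n\dot\pi^{(\n)}\,\Gamma_{xy}D^{(\n)}P\Pi_y\,.
\]
Let $r=|x-y|$. We show $\|\dot\pi^{(\n)}_\beta\|_p\lesssim r^{\theta-|\n|}$ by induction
on $\ell(\beta)$. The series $\Gamma_{xy}D^{(\n)}P\Pi_y$ has only components with
$\ell\ge1$. They are $O_y(r^{|\n|})$, because $|\gamma+e_\n|\ge|\n|$ for $\n\neq\0$. So,
by the induction hypothesis and \eqref{V}, the $\beta$-component of the right-hand side
is $O_y(r^\theta)$ at the scale $r$. Lemma~\ref{lem:liouville} gives the bound, and
$\dot\pi^{(\0)}=V_x(y)$.
\end{proof}

\begin{proposition}[Existence]
The pair $(\Pi,\Gamma)$ of Proposition~\ref{prop:model} is a model.
\end{proposition}

\begin{proof}
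Take $A=0$ in \eqref{transport}. Then $\dot\pi^{(\n)}=\delta\pi^{(\n)}_{xy}$, plus
$\Gamma_{xy}b_y^{(\n)}$ if $|\n|=1$. Set $\dd\pi_{xy}^{(\n)}=Q\dot\pi^{(\n)}\in Q\Tt$.
This equals $Q\delta\Pi_x(y)$ for $\n=\0$, and it vanishes for $|\n|\ge2$ by
\eqref{rest}.

Write $\equiv$ for equality of the components with $|\beta|<2$. Neither multiplication
nor $\Gamma_{xy}$ lowers the homogeneity, so $\dot\Gamma\pi\equiv\dd\Gamma_{xy}\pi$ for
every $\pi$. Hence \eqref{transport} gives
\[
R\equiv\Gamma_{xy}V_y+\dd\Gamma_{xy}(\id-Q)\Pi_y\,.
\]
At $z$, these two terms have norm $\lesssim|z-y|^\theta$ and $\lesssim|z-y|^2$, by
Lemma~\ref{lem:3pt} and (M1). Here the constants may depend on $x$ and $y$. This proves
\eqref{d1}.

Applying $\delta$ to \eqref{cov} gives
$\delta\Pi_x^-=\Gamma_{xy}V_y^-+\dot\Gamma\hat\Pi_y^-$. Each monomial of
$a(\p_y)\Delta\p_y$ contains some $\z_\m$ with $|\m|\ge2$, which no $D^{(\n)}$ with
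$|\n|\le1$ removes. Therefore $\dot\Gamma\hat\Pi_y^-\equiv\dd\Gamma_{xy}\Pi_y^-$. Since
$\Gamma_{xy}\z_0=a(\Pi_x(y))$, the expression in \eqref{d2} is $\equiv$
\[
\Gamma_{xy}\big(V_y^--\z_0\Delta V_y-h\big)+\dd\Gamma_{xy}(\id-Q)\Pi_y^-
-a(\Pi_x(y))\,\dd\Gamma_{xy}(\id-Q)\Delta\Pi_y\,.
\]
The first term is $O_y(r^{\theta+\alpha-2})$ by \eqref{V}. Since
$\dd\Gamma_{xy}(\id-Q)\p_y=0$, the other two involve only finitely many components
$\gamma$ with $[\gamma]\ge0$ and $|\gamma|>2$, which are $O_y(r^{|\gamma|-2})$. All these
exponents are positive, and \eqref{d2} follows.
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm}.

\section{Convergence of models}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume first that $\xi_n(\zeta)\to\xi(\zeta)$ in probability for all $\zeta$. By
\eqref{xi} this convergence holds in every $L^p$. Each of the random variables
$F_r^{\mu,m}(\phi_0,\dots,\phi_m)$, $\Pi_{x\beta}(\zeta)$ and $\pi^{(\n)}_{xy\beta}$ was
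obtained from earlier ones by products, expectations and absolutely convergent
integrals, with majorants independent of $n$. By induction and dominated convergence,
they all converge in every $L^p$.

For $i\ge0$ cover the pairs $(x,y)$ with $|x-y|\sim2^{-i}$ by boxes of size $2^{-i}$,
with $O(2^{iD})$ boxes per unit ball in $x$. Let $Y^n-Y$ be the difference of
corresponding components. By \eqref{holder} and Kolmogorov's criterion, its supremum
over a box has $L^p$ norm $\lesssim2^{-i\eta}$, uniformly in $n$. This norm tends to $0$,
by equicontinuity and pointwise convergence. Now bound the $p$-th power of the supremum
in the theorem by the sum over all boxes. The resulting weights
$2^{-i\kappa p}(1+|z|)^{-2\kappa p}$ are summable for large $p$, so dominated
convergence gives the claim.

If $\xi_n\to\xi$ in law, apply Skorokhod's representation theorem in $\R^{\mathbb N}$ to
$(\xi_n(\zeta_i))_i$, for a dense sequence $\zeta_i$ in $\Sch$. These sequences determine
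the noises measurably, and \eqref{xi} extends the convergence to all $\zeta$. We are then
in the first case.
\end{proof}

\appendix
\section{Pointwise vanishing}\label{app}

The argument combines Baire's theorem, used as in the uniqueness theory of trigonometric
series, with the computation behind Kato's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
{\bf Step 1} (Localization){\bf.} Suppose that $f\ne0$. By Baire's theorem there is a
ball $B$ meeting $\operatorname{supp}f$ such that $\sup_{t\le2}|f_t(y)|$ and the supremum
in the lemma are bounded for $y\in B\cap\operatorname{supp}f$. Let $w=\omega f$, where
$\omega\in C_c^\infty(B)$ equals $1$ near some $y_*\in\operatorname{supp}f$.

For $y\in\operatorname{supp}w$ and $r\le1$ we have $|w(\zeta_y^r)|\lesssim r^{-1}$. This
extends to all $y$: split $\zeta$ by a partition of unity, and recenter each piece that
meets the support. Consequently $\|G_\epsilon w\|_{L^\infty}\lesssim\epsilon$ for
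$\epsilon\le1$. Moreover $\omega-\omega(y)$ gains a factor $r$ at scale $r$, so
$w_t(y)-\omega(y)f_t(y)$ is bounded on $\operatorname{supp}w$. Hence there is $C_0$ with
$|w_t|\le C_0$ on $\operatorname{supp}w$ for all $t\le2$.

For $t=r^4\le1$ put $I(r)=1+\|w_t\|_{L^1}$. Since $w$ has compact support,
$I(r)\lesssim r^{-1}$ and $I(r)\lesssim1+\|w_t\|_{L^2}$.

{\bf Step 2} (Truncation){\bf.} Let $T$ be smooth, odd, bounded, concave on $[0,\infty)$,
and equal to the identity on $[-C_0-1,C_0+1]$. Put $u=w_{2t}$ and
$L^*=-\partial_0-\Delta$. Then
\[
L^*T(u)=T'(u)L^*u-T''(u)|\nabla u|^2\,.
\]
Let $\Phi''=|T''|$ with $\Phi=0$ near $0$, so that $|\Phi'|\le1$. Integrating the same
identity for $\Phi$ gives $\int|T''(u)||\nabla u|^2\le\|L^*u\|_{L^1}$. Therefore
\[
\|L^*T(u)\|_{L^1}\le2\|L^*u\|_{L^1}\lesssim r^{-2}I(r)\,.
\]
Also $\|\chi_\epsilon w\|_{L^1}\lesssim I(\epsilon)$, because
$\hat\chi/\hat\psi_1\in C_c^\infty$. Now $u=T(u)$ near $\operatorname{supp}w$, and
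$w=\chi_\epsilon w+LG_\epsilon w$. For all $r,\epsilon\le1$ we obtain
\begin{equation}\label{boot}
\|w_t\|_{L^2}^2=w(T(u))=\int\chi_\epsilon w\,T(u)+\int G_\epsilon w\,L^*T(u)
\lesssim I(\epsilon)+\epsilon r^{-2}I(r)\,.
\end{equation}

{\bf Step 3} (Iteration){\bf.} By \eqref{boot},
$I(r)\le C_1(I(\epsilon)^{1/2}+\epsilon r^{-2})$ for some $C_1\ge1$. Suppose that
$I(r)\le Mr^{-b}$ for all $r\le1$, with $M\ge4C_1^2$; this is true for $b=1$ and large
$M$. The choice $\epsilon=r^{4/(2+b)}$ gives $I(r)\le Mr^{-2b/(2+b)}$, with the same $M$.
Iterating, we find $I\le M$.

Then \eqref{boot} with $\epsilon=r^2$ shows that $w\in L^2$, so $w_t\to w$ in $L^2$. Near
$y_*$ we have $w_t-f_t\to0$ and $f_t\to0$ pointwise. Hence $f=w=0$ near $y_*$, a
contradiction.
\end{proof}

\end{document}
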